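# Neural–Shadow Tomography with Subexponential Post-Processing, and a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural–shadow quantum state tomography (NSQST) trains a neural network quantum state on an infidelity estimated from Clifford classical shadows. It needs few copies of the target state, but evaluating its loss can take time exponential in the number of qubits $n$. We show that this cost comes from the measurement, and we determine how far it can be reduced. We introduce *tree-hash shadows*, a randomized measurement with $O(n^2)$ gates that depends on neither the target nor the network. For every target state and every autoregressive network, they estimate the fidelity from $2^{O(m)}$ copies and $2^{O(n/m)}$ network evaluations, where $m\le\sqrt n$ is a free parameter. The total cost can therefore be $2^{O(\sqrt n)}$, and polynomially many copies suffice with $2^{O(n/\log n)}$ evaluations. The same data give gradients, and gate-independent noise only rescales the estimates. We also prove that every protocol that makes $N$ fixed single-copy measurements and then $Q$ black-box network evaluations obeys $\log(2N)\log(2NQ)=\Omega(n)$. Our trade-off is thus optimal up to constants in the exponents. Clifford shadows require $NQ=\Omega(2^{n/2})$, however they are post-processed.

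## I. Introduction

Reconstructing a many-qubit state from measurements is practical only if the state has a compact description. Neural network quantum state tomography [1] supplies one by fitting a network to the data. Autoregressive networks, including transformers, are a common choice because they are normalized by construction and can be sampled exactly [2,3].

Wei, Coish, Ronagh and Muschik [4] proposed training such a network on its infidelity with the target, estimated from random Clifford measurements [5]. Their protocol, NSQST, uses the same measurement for all targets. Its number of copies per fidelity estimate does not grow with $n$, and gate-independent noise leaves the direction of its gradient unchanged. They also identified its main limitation. Each snapshot requires the overlap of the network with a random stabilizer state. This takes a sum over $2^n$ strings or, by their estimate, of order $4^n/N^2$ Monte Carlo samples for $N$ snapshots. They suggested that a subexponential cost might be enough in special cases, such as sparse states.

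Later work has not removed this limitation for general networks. Kokaew *et al.* [6] improve the training numerically by changing the loss and the sampling. The shadow overlap of Huang, Preskill and Soleimanifar [7] needs only amplitude queries, but it controls the fidelity only when a Markov chain associated with the model mixes rapidly. Coladangelo *et al.* [8,9] obtain robust certification for almost all states, given amplitudes in two conjugate bases. Gupta, He and O'Donnell [10] certify every pure state, using adaptive measurements and the model's outcome probabilities in arbitrary product bases. A network generally provides neither kind of access efficiently. Park *et al.* [11] estimate fidelities with a control qubit and a model-dependent circuit. Their cost depends on a Pauli norm of the model with its phases removed, which is exponential in general. The same post-processing problem arises in quantum-assisted Monte Carlo, where matchgate shadows solve it for Slater determinants [12].

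We give what is, to our knowledge, the first subexponential guarantee that holds for **every** autoregressive model. Our measurement hashes the computational-basis string block by block, following a random schedule. A sequential decoder then lists the strings that pass the hash checks and whose entropy profile matches the schedule. A control qubit makes two independent schedules interfere. We also prove a matching lower bound. At constant accuracy the results are as follows.

| Measurement | Copies $N$ | Network evaluations $Q$ |
|---|---|---|
| Clifford shadows [4] | $O(1)$ | $O(2^n)$, and $NQ=\Omega(2^{n/2})$ is necessary (Theorem 2) |
| Tree-hash shadows (Theorem 1) | $O(n^2\log n)$ | $2^{O(n/\log n)}$ |
| Tree-hash shadows (Theorem 1) | $2^{O(\sqrt n)}$ | $2^{O(\sqrt n)}$ |
| Any fixed single-copy measurements (Theorem 3) | $\mathrm{poly}(n)$ | at least $2^{\Omega(n/\log n)}$ |
| Any fixed single-copy measurements (Theorem 3) | any | $N+Q\ge 2^{\Omega(\sqrt n)}$ |

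Several ingredients are borrowed. Hashing prefixes and decoding sequentially is the idea behind tree codes and sequential random binning [13,14]. Random diagonal Clifford phases are known from diagonal designs and equatorial shadows [15,16]. The control-qubit readout is a Hadamard test, as in Ref. [11], and the readout twirl follows Ref. [17].

Section II describes the protocol. Section III gives its noiseless guarantees and the lower bounds, and Sec. IV treats noise. The appendices contain the remaining proofs. All results are analytical, and logarithms are to base two.

## II. Methods

### A. Autoregressive neural network quantum states

A model is a state with amplitudes
$$
\psi(s)=\sqrt{p(s)}\,e^{i\varphi(s)},\qquad p(s)=\prod_{a=1}^n p(s_a\mid s_1\dots s_{a-1}),\qquad s\in\{0,1\}^n .
$$
A **query** at $s$ is one forward pass of the network. It returns $\varphi(s)$ and the $n$ conditional distributions along $s$. The probability of a prefix costs one query, and a sample from $p$ costs $n$ queries. We assume nothing else about $p$ or $\varphi$.

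The target is an arbitrary $n$-qubit state $\rho$. The NSQST loss is $1-F$, where $F=\langle\psi|\rho|\psi\rangle$.

### B. Measure-first protocols

A **measure-first protocol** measures $N$ copies of $\rho$ separately. The measurements may be arbitrary POVMs and may be chosen at random, but they depend on neither the model nor earlier outcomes. A classical algorithm then receives the outcomes and makes at most $Q$ adaptive queries. Related notions appear in Refs. [18,19].

NSQST is a protocol of this kind. This is what allows one data set to be used for many models.

### C. Tree-hash shadows

Fix $m$ and divide the qubits into $m$ blocks of length $\ell=\lceil n/m\rceil$. After padding the target and the model with qubits in $|0\rangle$, we may assume $n=m\ell$. Write $s_{[j]}$ for the first $j$ blocks of $s$.

A **branch** consists of the following independent, uniformly random data:

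- a schedule $\sigma\in\{0,1\}^m$;
- a matrix $A_j\in\mathbb F_2^{\ell\times j\ell}$ and a vector $d_j\in\mathbb F_2^\ell$ for each block $j$;
- coefficients $\alpha_a\in\mathbb Z_4$ and $\beta_{ab}\in\mathbb F_2$, which define $\zeta(s)=i^{\sum_a\alpha_as_a}(-1)^{\sum_{a<b}\beta_{ab}s_as_b}$.

It specifies an isometry that uses $n$ ancillas:
$$
V|s\rangle=\zeta(s)\,H^{\otimes n}|s\rangle\otimes\bigotimes_{j=1}^m|\chi_j(s)\rangle,\qquad
|\chi_j(s)\rangle=\begin{cases}|A_js_{[j]}+d_j\rangle,&\sigma_j=1,\\ |+\rangle^{\otimes\ell},&\sigma_j=0.\end{cases}
$$
This is a Clifford circuit with $O(n^2)$ gates. Let $o=(z,y_1,\dots,y_m)$ be a computational-basis outcome on its $2n$ qubits, and put $\langle w_o|=2^n\langle o|V$. We write $w(s)=\langle w|s\rangle$ throughout. Then
$$
w_o(s)=\zeta(s)(-1)^{z\cdot s}\prod_{j:\sigma_j=1}2^{\ell/2}\,\mathbf 1[A_js_{[j]}+d_j=y_j].\tag{1}
$$
We call the condition in the indicator the *check* of block $j$.

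One snapshot is taken as follows.

1. Draw two independent branches, with isometries $V^0$ and $V^1$.
2. Prepare a control qubit in $|+\rangle$, and apply $V^c$ to $\rho$ when the control is $|c\rangle$.
3. Measure the $2n$ qubits in the computational basis to obtain $o$.
4. Measure the control in the $X$ or the $Y$ basis, each with probability $1/2$. Record the eigenvalue as $t=\pm1$ for $X$ and as $t=\pm i$ for $Y$.

The circuit has $O(n^2)$ gates, each on at most three qubits, and needs no feed-forward.

### D. Post-processing

The model assigns a schedule to each string. Starting from $k_0=0$, set
$$
\sigma_j(s)=\mathbf 1\big[\,p(s_{[j]})\,2^{\ell(k_{j-1}+1)}\le1\,\big],\qquad k_j=k_{j-1}+\sigma_j(s),\qquad \omega(s_{[j]})=p(s_{[j]})\,2^{\ell k_j}.
$$
A check is therefore scheduled whenever the prefix has accumulated $\ell$ further bits of surprisal. All three quantities depend only on $s_{[j]}$. The empty prefix has $\omega=1$.

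Fix $\eta\in(0,1)$ and put $\tau=\eta\,2^{-\ell}/m^2$. A prefix is **retained** if it and all its own prefixes have $\omega\ge\tau$. Let $|\psi_\sigma\rangle$ be the restriction of $|\psi\rangle$ to the retained strings with schedule $\sigma$, and let $|\tilde\psi\rangle=\sum_\sigma|\psi_\sigma\rangle$.

**Lemma 1.** *Every prefix has $\omega\le1$, and $\|\psi-\tilde\psi\|^2\le\eta$.*

For a branch with schedule $\sigma$, define
$$
g(o)=2^m\langle w_o|\psi_\sigma\rangle .
$$
We compute $g(o)$ exactly by sequential decoding. After block $j$, the decoder holds the list of retained prefixes that follow $\sigma_1,\dots,\sigma_j$ and pass the checks so far. Let $L_j(o)$ be the length of this list. The next list is obtained by querying the $2^\ell$ extensions of each entry. The last list contains exactly the strings that contribute to $g(o)$. Decoding takes $2^\ell\sum_{j<m}L_j(o)$ queries, with $\mathrm{poly}(n)$ arithmetic per query.

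With $g^0$ and $g^1$ computed from the two branches, the single-snapshot estimator is
$$
\hat F=2\,\mathrm{Re}\big[\,t\,g^0(o)\,\overline{g^1(o)}\,\big].\tag{2}
$$

**Lemma 2.** *For any state $\rho$ and any fixed outcomes $o,o'$, the averages over one branch satisfy*
$$
\mathbb E\big[g(o)\,|w_o\rangle\big]=|\tilde\psi\rangle,\qquad \mathbb E|g(o)|^2\le2^m,\tag{3}
$$
$$
\mathbb E\big[\langle w_{o'}|\rho|w_{o'}\rangle\,|g(o)|^2\big]\le2(m+1)2^m,\tag{4}
$$
$$
\mathbb E\big[\langle w_{o'}|\rho|w_{o'}\rangle\,L_j(o)\big]\le(j+1)/\tau,\qquad \mathbb E\,L_j(o)\le(j+1)/\tau .\tag{5}
$$

Both lemmas are proved in Appendix A. The case $o'\neq o$ will be needed for noise.

## III. Guarantees without noise

### A. Fidelity estimation

**Theorem 1.** *For every target $\rho$ and every model $\psi$,*
$$
|\mathbb E\hat F-F|\le2\sqrt\eta,\qquad \mathbb E\hat F^2\le8(m+1)4^m ,
$$
*and the expected number of queries per snapshot is at most $2m^44^\ell/\eta$.*

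*Proof.* For a pure target $|\Phi\rangle$, the outcome $o$ leaves the control in the unnormalized state
$$
2^{-n-1/2}\big(\langle w^0_o|\Phi\rangle\,|0\rangle+\langle w^1_o|\Phi\rangle\,|1\rangle\big).
$$
A vector $a|0\rangle+b|1\rangle$ has $\tfrac12(\langle X\rangle+i\langle Y\rangle)=\bar ab$. By linearity in $\rho$, for fixed branches,
$$
\Pr(o)=\frac{4^{-n}}2\sum_{c=0,1}\langle w^c_o|\rho|w^c_o\rangle,\qquad
\mathbb E[t\,\mathbf 1_o]=\frac{4^{-n}}2\langle w^1_o|\rho|w^0_o\rangle .\tag{6}
$$

The branches are independent and there are $4^n$ outcomes. Equations (2), (3) and (6) therefore give $\mathbb E\hat F=\langle\tilde\psi|\rho|\tilde\psi\rangle$. By Lemma 1, this is within $2\sqrt\eta$ of $F$.

Next, $\hat F^2\le4|g^0|^2|g^1|^2$. In the term $c$ of $\Pr(o)$, apply Eq. (4) to branch $c$ and Eq. (3) to the other branch. This gives $\mathbb E\hat F^2\le4\cdot2(m+1)2^m\cdot2^m$.

In the same way, Eq. (5) bounds the mean length of each list by $(j+1)/\tau$ under the actual outcome distribution. Each branch then uses at most $2^\ell m^2/\tau=m^44^\ell/\eta$ queries on average. ∎

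Take $\eta=\varepsilon^2/16$ and use the median of means, as in Ref. [5]. Then
$$
N=O\!\left(\frac{m\,4^m}{\varepsilon^2}\log\frac M\delta\right)\tag{7}
$$
snapshots estimate the fidelities of any $M$ fixed models to error $\varepsilon$, with probability at least $1-\delta$. Each model needs $O(Nm^44^\ell/\varepsilon^2)$ queries in expectation. The choices $m=\lceil\log n\rceil$ and $m=\lceil\sqrt n\,\rceil$ give the two tree-hash rows of the table.

### B. Gradients and tomography

Let $\lambda$ be a network parameter with log-derivative $D(s)=\partial_\lambda\ln\psi(s)$, and suppose that $|D(s)|\le D_{\max}$. Viewing $D$ as a diagonal operator, $\partial_\lambda F=2\,\mathrm{Re}\langle\psi|\rho D|\psi\rangle$. Define
$$
g_D(o)=2^m\langle w_o|D|\psi_\sigma\rangle,\qquad \hat G=4\,\mathrm{Re}\big[\,t\,g^0_D(o)\,\overline{g^1(o)}\,\big].
$$
The proofs of Eqs. (3) and (4) use only linearity, the support of $\psi_\sigma$, and the bound $|\psi_\sigma(s)|^2\le p(s)$. They therefore apply to $D\psi_\sigma/D_{\max}$. The proof of Theorem 1 then gives $\mathbb E\hat G=2\,\mathrm{Re}\langle\tilde\psi|\rho D|\tilde\psi\rangle$ and
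$$
|\mathbb E\hat G-\partial_\lambda F|\le4D_{\max}\sqrt\eta,\qquad \mathbb E\hat G^2\le32D_{\max}^2(m+1)4^m .
$$
The decoded list is the same for all parameters, so one backward pass per listed string yields the whole gradient.

For a network with $P$ parameters of $b$ bits each, take $M=2^{Pb}$ in Eq. (7). One data set then approximates the loss at all parameter values at once, including those that an optimizer chooses adaptively. A model that minimizes the estimated loss has fidelity within $2\varepsilon$ of the best in the family. As in NSQST, finding that minimum is a nonconvex problem. Our time bounds concern each evaluation of the loss or gradient.

### C. Comparison with Clifford shadows

Say that a protocol **resolves the fidelity** if it distinguishes $F=1$ from $F=0$ with probability at least $2/3$, for every model and every pure target. Estimating $F$ to any error below $1/2$ accomplishes this. We take $N,Q\ge1$.

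**Theorem 2.** *A measure-first protocol that uses independent, uniformly random Clifford measurements and resolves the fidelity has $NQ\ge2^{n/2}/27$.*

The proof is in Appendix B. No change of loss function or Monte Carlo scheme can therefore make NSQST subexponential for all models while its measurement is kept.

### D. The optimal trade-off

**Theorem 3.** *There is an absolute constant $c>0$ such that every measure-first protocol that resolves the fidelity satisfies*
$$
\log(2N)\,\log(2NQ)\ge c\,n .
$$

The proof, also in Appendix B, shows that the guessing of schedules in our protocol is unavoidable. A string can reveal a relative phase only if its weight in the measurement outcome stays within a band as the string is read. If the weight falls too low, the decoder cannot find the string. If it rises too high, there is rarely another string of comparable weight to interfere with. A measurement chosen without the model keeps a string in the band for only one of $2^m$ entropy profiles.

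To compare with Theorem 1, take $m=\Theta(\log N)$ and stop the decoder at a constant multiple of its expected query count. For absolute constants $C,c'>0$ and all $C\le N\le2^{c'\sqrt n}$, the least possible number of queries then obeys
$$
\log Q=\Theta\!\left(\frac n{\log N}\right).
$$
The least possible value of $N+Q$ is $2^{\Theta(\sqrt n)}$.

## IV. Guarantees with noise

We use the noise model of Refs. [4,20,21]. An unknown channel $\mathcal E$, independent of the random circuit, acts between that circuit and the computational-basis readout. Here it acts on all $2n+1$ qubits.

We add two layers to the circuit.

1. After $V^c$, draw a uniform $r\in\mathbb F_2^{2n}$ and apply $Z^r$ to the $2n$ qubits, controlled on $c=1$. Multiply $t$ by $(-1)^{r\cdot o}$, where $o$ is the recorded outcome.
2. After rotating the control into its readout basis, apply a uniformly random Pauli operator to all qubits. Undo its bit flips in the record.

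For $e=(e_c,e_o)\in\mathbb F_2\times\mathbb F_2^{2n}$, define
$$
\nu(e)=2^{-2n-1}\sum_x\langle x+e|\,\mathcal E(|x\rangle\langle x|)\,|x+e\rangle,\qquad f=\nu(0,0)-\nu(1,0).
$$

**Theorem 4.** *Under this noise, the means of $\hat F$ and $\hat G$ are exactly $f$ times their noiseless values. The bounds on second moments and queries are unchanged.*

*Proof.* The random $Z$ operators of the second layer make the input to $\mathcal E$ diagonal. The random $X$ operators then make the error independent of that input. Hence the record is the ideal record plus an independent error $e$ with distribution $\nu$.

The first layer leaves the distribution of the ideal outcome unchanged. It multiplies the coherence of the control by $(-1)^{r\cdot(o+e_o)}$, while the correction contributes $(-1)^{r\cdot o}$. Thus, for fixed branches and fixed $r$,
$$
\mathbb E[t\,\mathbf 1_o]=\sum_e\nu(e)(-1)^{e_c+r\cdot e_o}\,\frac{4^{-n}}2\langle w^1_{o+e_o}|\rho|w^0_{o+e_o}\rangle .
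$$
Averaging over $r$ removes every term with $e_o\ne0$. What remains is $f$ times the expression in Eq. (6).

The distribution of the recorded $o$ is a mixture of shifts of the distribution in Eq. (6). Lemma 2 with $o'=o+e_o$ gives the same moment and query bounds for each shift. ∎

If $f>0$, the noise changes neither the minimizer of the expected loss nor the direction of the expected gradient. Training therefore needs no calibration, and the number of copies in Eq. (7) grows by a factor $f^{-2}$.

For independent readout flips with probability $q$, one finds $f=(1-2q)(1-q)^{2n}$. For small $q$ this is roughly the square of the attenuation suffered by Clifford shadows, because twice as many qubits are read.

## V. Conclusions and Outlook

We have determined, up to constants in the exponents, the cost of evaluating the NSQST loss for arbitrary autoregressive models. Changing the measurement lowers the total cost from $2^{\Theta(n)}$ to $2^{\Theta(\sqrt n)}$. The new measurement keeps the quadratic gate count, the reusable data and the calibration-free noise tolerance of NSQST. It requires $n+1$ ancillas, non-Clifford gates and more copies. Theorem 3 shows that a growing number of copies is necessary for any subexponential query cost.

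The improvement is asymptotic, and we have not optimized its constants. The lower bounds treat the network as a black box. They do not cover algorithms that exploit its weights, collective measurements, or measurements that depend on the model or on earlier outcomes.

The factor $4^m$ comes from drawing both schedules uniformly. Models of physical interest may place most of their probability on a few schedules, in which case a biased distribution of schedules should reduce the number of copies. Numerical tests of this idea are a natural next step.

## Appendix A: Moment and decoding bounds

### 1. Proof of Lemma 1

If $\sigma_j(s)=1$, then $\omega(s_{[j]})\le1$ by definition. Otherwise $\omega(s_{[j]})\le\omega(s_{[j-1]})$. The first claim follows by induction.

Suppose that $p(s)>0$ and $\omega(s_{[j]})<\tau$. Let $i\le j$ be the last index with $\sigma_i(s)=0$, or $i=0$ if there is none. Then $\omega(s_{[i]})\ge2^{-\ell}>\tau$, so $i<j$. All blocks from $i+1$ to $j$ are scheduled, which gives
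$$
p(s_{[j]}\mid s_{[i]})=\frac{\omega(s_{[j]})}{\omega(s_{[i]})}\,2^{-\ell(j-i)}<\frac\eta{m^2}\,2^{-\ell(j-i)} .
$$
For fixed $i<j$ there are $2^{\ell(j-i)}$ continuations of $s_{[i]}$. This inequality therefore holds with probability at most $\eta/m^2$ under $p$. A union bound over at most $m^2$ pairs $(i,j)$ finishes the proof. ∎

### 2. Proof of Lemma 2

**Phase averages.** Averaging over $\alpha$ gives $\mathbb E[\zeta(s)\overline{\zeta(s')}]=\delta_{ss'}$. We claim that the average of $\zeta(s^1)\zeta(s^2)\overline{\zeta(s^3)\zeta(s^4)}$ vanishes unless $\{s^1,s^2\}=\{s^3,s^4\}$ as multisets.

The average over $\alpha$ forces $s^1_a+s^2_a=s^3_a+s^4_a$ for every $a$. If $s^1=s^2$, this proves the claim. Otherwise, relabel so that $s^1_a=s^3_a=1$ and $s^2_a=s^4_a=0$ for some $a$. The average over the coefficients $\beta$ that involve $a$ then forces $s^1=s^3$, and hence $s^2=s^4$.

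Consequently, for any vectors $\xi,\xi'$,
$$
\mathbb E_\zeta\Big|\sum_s\zeta(s)\xi(s)\Big|^2\Big|\sum_s\zeta(s)\xi'(s)\Big|^2\le\|\xi\|^2\|\xi'\|^2+|\langle\xi|\xi'\rangle|^2\le2\|\xi\|^2\|\xi'\|^2 .\tag{A1}
$$

**Equation (3).** Given $\sigma$, a fixed string passes each check independently with probability $2^{-\ell}$. Hence $\mathbb E[\,|w_o\rangle\langle w_o|\mid\sigma]=I$. It follows that
$$
\mathbb E\big[g(o)|w_o\rangle\big]=\sum_\sigma|\psi_\sigma\rangle,\qquad \mathbb E|g(o)|^2=2^m\sum_\sigma\|\psi_\sigma\|^2\le2^m .
$$

**Equation (4).** By linearity, take $\rho=|\Phi\rangle\langle\Phi|$. Suppose that $s$ and $s'$ share exactly their first $i$ blocks. For $j>i$, their hash values in block $j$ are independent and uniform. For $j\le i$, both checks hold with probability at most $2^{-\ell}$. Equation (1) gives
$$
\mathbb E\big[\,|w_{o'}(s)|^2|w_o(s')|^2\,\big|\,\sigma\big]\le2^{\ell(\sigma_1+\dots+\sigma_i)} .
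$$
Together with Eq. (A1), this bounds the left side of Eq. (4) by
$$
2\cdot2^m\sum_s|\Phi(s)|^2\sum_{i=0}^m\ \sum_\sigma\ \sum_{s':\,s'_{[i]}=s_{[i]}}|\psi_\sigma(s')|^2\,2^{\ell(\sigma_1+\dots+\sigma_i)} .
$$
A nonzero term has $\sigma=\sigma(s')$. Its exponent is therefore $\ell k_i$, evaluated on the common prefix $s_{[i]}$. The last two sums are at most $p(s_{[i]})2^{\ell k_i}=\omega(s_{[i]})\le1$, which proves Eq. (4).

**Equation (5).** The lists do not depend on $\zeta$. Averaging over $\zeta$ turns the first expression in Eq. (5) into $\sum_s\rho_{ss}\,\mathbb E[\,|w_{o'}(s)|^2L_j(o)]$.

Fix $s$ and $\sigma$. Let $x$ be a retained prefix of $j$ blocks that follows $\sigma$ and shares exactly $i\le j$ blocks with $s$. The same hash calculation gives
$$
\mathbb E\big[\,|w_{o'}(s)|^2\,\mathbf 1[x\text{ passes its checks}]\,\big|\,\sigma\big]\le2^{-\ell(k_j-k_i)}\le\frac{p(x)\,2^{\ell k_i}}\tau ,
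$$
where the last step uses $\omega(x)\ge\tau$. For each $i$, the sum over $x$ is at most $\omega(s_{[i]})/\tau\le1/\tau$. Summing over $i=0,\dots,j$ proves the first bound.

The second bound follows by averaging the first over $o'$. Indeed, $4^{-n}\sum_{o'}\langle w_{o'}|\rho|w_{o'}\rangle=1$ because $V$ is an isometry. ∎

## Appendix B: Lower bounds

In this appendix, $m$ and $\ell$ are parameters of the hard instance.

### 1. A random model

Write $n=h+m\ell$ with $h\ge1$, and put $T=2^h$. Arrange the strings in $T$ trees. The root $u$ of a string is its first $h$ bits. A node at depth $j$ is a root followed by $j$ blocks of length $\ell$, so the leaves are the full strings.

Give every non-leaf node an independent label. With probability $1/2$ the node is *free*, and the next block is uniformly distributed. Otherwise it is *forced*, and the next block is fixed to a uniformly chosen value. Let $p$ be the resulting distribution, with a uniformly distributed root. Draw the phases $\varphi(s)$ independently and uniformly from $[0,2\pi)$.

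We let a query at $s$ reveal $\varphi(s)$ and all labels on the path to $s$. This determines the answer to an ordinary query. Let $S$ be the set of queried strings, so $|S|\le Q$.

The target is
$$
|\Phi_\theta\rangle=\sum_se^{i\theta s_1}\psi(s)|s\rangle .
$$
The first bit is uniform under $p$. Hence $F=1$ at $\theta=0$ and $F=0$ at $\theta=\pi$. Let $P(\theta)$ be the probability, averaged over the model, that the protocol reports $F=1$. A protocol that resolves the fidelity has
$$
P(0)-P(\pi)\ge1/3 .\tag{B1}
$$

By averaging, we may fix the protocol's randomness while preserving Eq. (B1). For Theorem 2, each random Clifford unitary is instead counted as part of the measurement outcome. Refine the $i$th POVM to rank one and write it as
$$
\int|w\rangle\langle w|\,d\mu_i(w)=I,\qquad \|w\|^2=2^n,
$$
where $\mu_i$ is a probability measure on its outcomes.

Let $\mathbb E_0$ denote expectation when the $w_i\sim\mu_i$ are independent of each other and of the model, and the classical algorithm is run on them. Put $\Lambda_i=|\langle w_i|\Phi_\theta\rangle|^2$. Then
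$$
P(\theta)=\mathbb E_0\Big[\mathsf{acc}\prod_i\Lambda_i\Big],
$$
where $\mathsf{acc}\in\{0,1\}$ is the output.

Define $\mathbb E_i[\,\cdot\,]=\mathbb E_0[\,\cdot\,\prod_{i'\ne i}\Lambda_{i'}]$. Under $\mathbb E_i$, the model has its original distribution and the other copies are actually measured. The outcome $w_i\sim\mu_i$ is independent of both. In particular, $\mathbb E_i\Lambda_i=1$.

**Lemma 3.** *Let $\kappa(s)$ be bounded, real, and determined by the labels, the outcomes and the query record. Suppose that $\kappa(s)=s_1$ for all $s\in S$. Then, viewing $\kappa$ as a diagonal operator,*
$$
|P'(\theta)|\le2\sum_{i=1}^N\mathbb E_i\big|\mathrm{Im}\,\langle w_i|\kappa|\Phi_\theta\rangle\langle\Phi_\theta|w_i\rangle\big| .
$$

*Proof.* On $\prod_i\Lambda_i$, the derivative $\partial_\theta$ acts as $\sum_ss_1\partial_{\varphi(s)}$. Under $\mathbb E_0$, condition on the labels, the outcomes and the query record. This fixes $\mathsf{acc}$ and $\kappa$, while the unqueried phases remain independent and uniform.

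The derivative of $\prod_i\Lambda_i$ with respect to an unqueried phase thus has conditional mean zero. We may therefore replace $s_1$ by $\kappa(s)$ for all $s$. The claim follows from the product rule and
$$
\sum_s\kappa(s)\,\partial_{\varphi(s)}\Lambda_i=-2\,\mathrm{Im}\,\langle w_i|\kappa|\Phi_\theta\rangle\langle\Phi_\theta|w_i\rangle .\qquad∎
$$

### 2. Proof of Theorem 2

Take $m=0$, so that $p$ is uniform. Set $\kappa(s)=s_1$ on $S$ and $\kappa(s)=0$ elsewhere.

Under $\mu_i$, the vector $2^{-n/2}w$ is a uniformly random stabilizer state. Its nonzero amplitudes have equal modulus, so $\max_s|w(s)|^2=2^{-n}\sum_s|w(s)|^4$. Stabilizer states form a 2-design [22], so the mean of this quantity is $2^{n+1}/(2^n+1)<2$.

We have $|\langle w_i|\kappa|\Phi_\theta\rangle|\le Q\,2^{-n/2}\max_s|w_i(s)|$. Lemma 3 and the Cauchy–Schwarz inequality give $|P'|\le2\sqrt2\,NQ\,2^{-n/2}$. Integrating over $[0,\pi]$ and using Eq. (B1) yields $NQ\ge2^{n/2}/(6\sqrt2\,\pi)>2^{n/2}/27$. ∎

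### 3. Proof of Theorem 3

Choose
$$
m=\lceil2\log(100N)\rceil,\qquad \ell=\lfloor2m+2\log Q\rfloor+1,\qquad W_+=2^m,\qquad W_-=2^{-m}/Q^2 .
$$
Then $W_+/W_-<2^\ell$. We show that Eq. (B1) fails whenever
$$
T=2^{n-m\ell}\ge12(m+2)^24^mN^2Q^3 .\tag{B2}
$$
A successful protocol must therefore violate Eq. (B2). This gives
$$
n<m\ell+O(m+\log Q)=O\big(\log(2N)\log(2NQ)\big),
$$
which is the theorem. Assume Eq. (B2) from now on.

**Weights.** For an outcome $w$, give each node $x$ the weight
$$
W(x)=p(x)\times\big(\text{mean of }|w(s)|^2\text{ over all strings }s\text{ extending }x\big).
$$
The root weights do not depend on the model, and they sum to one. Also, $\int W(x)\,d\mu_i(w)=p(x)$.

Fix $w$. The weight $W(x)$ depends only on the labels strictly above $x$. Averaged over the label of $x$, the weights of its children sum to $W(x)$. We use three consequences.

- Given all data outside the subtree of $x$, the expected total weight of the leaves below $x$ is $W(x)$.
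- The total weight of tree $u$ at depth $j$ is a nonnegative martingale in $j$. Its final value $Z_u$ has mean $W(u)$, and different trees are independent.
- Call a tree *heavy* if one of its nodes has weight above $W_+$. By Doob's maximal inequality, tree $u$ is heavy with probability at most $W(u)/W_+$. The expected number of heavy trees is at most $1/W_+$.

For each $w_i$, partition the leaves into three sets:

- $\mathsf H_i$ contains the leaves of heavy trees;
- $\mathsf B_i$ contains the other leaves whose entire path, including root and leaf, has weights in the band $[W_-,W_+]$;
- $\mathsf L_i$ contains the rest, whose paths fall below $W_-$.

These sets do not depend on the phases. A superscript $1$ denotes restriction to strings with $s_1=1$. Put $K_i=\mathsf H_i^1\cup\mathsf B_i^1$.

**Choice of $\kappa$.** Set $\kappa(s)=s_1$ on $S$, and $\kappa(s)=\sum_i\mathbf 1[s\in K_i]$ elsewhere. For each $i$,
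$$
\kappa=\mathbf 1_{\mathsf H_i^1}+\mathbf 1_{\mathsf B_i^1}+\sum_{i'\ne i}\big(\mathbf 1_{K_{i'}}-\mathbf 1_{K_{i'}\cap S}\big)+\mathbf 1_{\mathsf L_i^1\cap S}.
$$

Fix $i$. Below, $W$ refers to $w_i$ unless stated otherwise. For a set $E$ of leaves, write $[E]=\sum_{s\in E}w_i(s)\Phi_\theta(s)$, and let $\|\cdot\|$ be the $L^2$ norm under $\mathbb E_i$. The product $[\mathsf H_i^1]\overline{[\mathsf H_i^1]}$ is real, and $\mathbb E_i\Lambda_i=1$. By Cauchy–Schwarz, the $i$th expectation in Lemma 3 is therefore at most
$$
\mathbb E_i\big|[\mathsf H_i^1]\,[(\mathsf H_i^1)^c]\big|+\big\|[\mathsf B_i^1]\big\|+\sum_{i'\ne i}\Big(\big\|[K_{i'}]\big\|+\big\|[K_{i'}\cap S]\big\|\Big)+\big\|[\mathsf L_i^1\cap S]\big\| .\tag{B3}
$$
We bound these four terms in turn. The first two involve only $w_i$ and the model, which are independent under $\mathbb E_i$. For them, averaging over the phases replaces $|[E]|^2$ by $\sum_{s\in E}W(s)$.

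**(i) Heavy trees.** We have $\|[\mathsf H_i^1]\|\le1$. By Cauchy–Schwarz, the square of the first term is at most
$$
\mathbb E_i\Big[\mathbf 1[\mathsf H_i^1\neq\emptyset]\sum_{s\notin\mathsf H_i^1}W(s)\Big]\le\sum_u\mathbb E_i\big[Z_u\,\mathbf 1[\text{a tree other than }u\text{ is heavy}]\big]\le\frac1{W_+}.
$$
The last step uses the independence of the trees given $w_i$. The first term is thus at most $2^{-m/2}$.

**(ii) Leaves in the band.** Fix $w_i$ and a leaf $s$. There are $2^m$ patterns of free and forced labels along its path. Each pattern contributes exactly $2^{-m}2^{-n}$ to $\mathbb E\,p(s)$. This is because a free label multiplies $p(s)$ by $2^{-\ell}$, while a forced label agrees with $s$ with probability $2^{-\ell}$.

When $p(s)>0$, the weight of its ancestor at depth $j$ is a fixed number times $2^{-\ell F_j}$, where $F_j$ counts the free labels above that ancestor. Since $W_+/W_-<2^\ell$, at most one value of $F_j$ puts this weight in the band. Hence at most one pattern allows $s\in\mathsf B_i$, and
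$$
\big\|[\mathsf B_i^1]\big\|^2\le2^{-m}\,2^{-n}\sum_s|w_i(s)|^2=2^{-m}.
$$

**(iii) Sets defined by other copies.** Let $i'\neq i$. The set $K_{i'}$ does not depend on $w_i$, so integrating over $w_i$ gives
$$
\big\|[K_{i'}]\big\|^2=\mathbb E_i\,p(K_{i'}),\qquad
\big\|[K_{i'}\cap S]\big\|^2\le Q\,\mathbb E_i\sum_{s\in K_{i'}}W(s)=Q\,\mathbb E_i\,p(K_{i'}).
$$

In this paragraph, weights refer to $w_{i'}$. The set $\mathsf B_{i'}$ meets at most $1/W_-$ trees, because the root weights sum to one. Let $J$ be the number of heavy trees. Averaging $\Lambda_{i'}$ over the phases, and separating tree $u$ from the others, gives
$$
\mathbb E_iJ=\mathbb E_0[\Lambda_{i'}J]=\sum_u\mathbb E_0[Z_uJ]\le1+1/W_+\le2 .
$$
Each tree has probability $1/T$ under $p$. Hence $\mathbb E_i\,p(K_{i'})\le3/(W_-T)$.

By Eq. (B2), the third term of Eq. (B3) is at most
$$
2N\sqrt{3Q/(W_-T)}\le2^{-m/2}.
$$

**(iv) Queried leaves below the band.** Call a node an *exit* if it is the first node on its path with weight below $W_-$. Call it *visited* if a query passes through it. For each tree $u$, define
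$$
G_u=\sum_{x}\ \sum_{\text{leaves }s\text{ extending }x}W(s),\qquad G'_u=\sum_xW(x),
$$
where $x$ ranges over the visited exits of that tree. Each query passes through at most one exit, so
$$
\big|[\mathsf L_i^1\cap S]\big|^2\le Q\sum_uG_u,\qquad \sum_uG'_u\le QW_- .\tag{B4}
$$

The other outcomes carry information about the model, which could guide the queries. To remove this dependence, let $\mathbb E_i^{u}$ be the following modification of $\mathbb E_i$. The other copies are prepared with the labels and phases of tree $u$ redrawn independently, while queries still go to the original model.

Under $\mathbb E_i^u$, the original tree $u$ is independent of all outcomes. Whether a node $x$ of that tree is a visited exit is determined by data outside the subtree of $x$. Indeed, nothing inside that subtree is revealed before the first query through $x$. The martingale property therefore gives
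$$
\mathbb E_i^uG_u=\mathbb E_i^uG'_u .
$$

The original and modified targets have overlap at least $1-2/T$ in modulus. Their $(N-1)$-fold tensor powers are thus within trace distance
$$
\sqrt{1-(1-2/T)^{2N}}\le2\sqrt{N/T}=:\Delta .
$$
It follows that the joint law of the model and the other outcomes changes by at most $\Delta$ in total variation.

For any model and any other outcomes, $\int W(x)\,d\mu_i=p(x)$ implies
$$
0\le\int G_u\,d\mu_i\le\frac1T,\qquad 0\le\int G'_u\,d\mu_i\le\frac{m+1}T .
$$
Passing from $\mathbb E_i$ to $\mathbb E_i^u$ and back therefore gives $\mathbb E_iG_u\le\mathbb E_iG'_u+(m+2)\Delta/T$. Summing over $u$ and using Eqs. (B4) and (B2),
$$
\big\|[\mathsf L_i^1\cap S]\big\|^2\le Q^2W_-+Q(m+2)\Delta\le2\cdot2^{-m}.
$$

**Conclusion.** The expression in Eq. (B3) is at most $(3+\sqrt2)\,2^{-m/2}<5\cdot2^{-m/2}$. Lemma 3 then gives $|P'(\theta)|\le10N2^{-m/2}\le1/10$ for every $\theta$. Hence $P(0)-P(\pi)\le\pi/10<1/3$, which contradicts Eq. (B1). ∎
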